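\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title[The Br\'ezis--Peletier conjecture without nondegeneracy]{The Br\'ezis--Peletier conjecture in three dimensions\\ without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions $u_\eps$ of the Dirichlet problem for $-\Delta u+au=3u^{5-\eps}$ in $\Omega\subset\R^3$ that concentrate at a zero $x_0$ of the nonnegative Robin function of $-\Delta+a$. Frank, K\"onig and Kova\v{r}\'{\i}k proved that $\eps\|u_\eps\|_\infty^4\to-32\,a(x_0)$ if this zero is nondegenerate. We remove this hypothesis for real analytic $a$, which gives the third conjecture of Br\'ezis and Peletier in full. For general $a$ we remove it for continuous families and for least energy solutions. It cannot be removed altogether: every domain carries a smooth critical $a$ for which the formula fails. We also answer a question of Br\'ezis by showing that always $a(x_0)<0$, with a sharp bound.
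\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the blow-up of positive solutions of slightly subcritical elliptic equations in dimension three. The limiting profiles are the bubbles
$$
U_{x,\lambda}(y):=\frac{\lambda^{1/2}}{(1+\lambda^2|y-x|^2)^{1/2}},\qquad x\in\R^3,\ \lambda>0 .
$$
They solve $-\Delta U=3U^5$, and their multiples are the only optimizers in the Sobolev inequality $\|\nabla z\|_2^2\ge S\|z\|_6^2$ on $\R^3$, where $S=3(\pi/2)^{4/3}$ \cite{Au,Ta}.

Given a bounded domain $\Omega\subset\R^3$ and a function $a$ on it, we consider solutions $u=u_\eps\in H^1_0(\Omega)$ of
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+au=3\,u^{5-\eps}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
which satisfy
\begin{equation}\label{sobmin}
\lim_{\eps\to0}\frac{\|\nabla u_\eps\|_2^2}{\|u_\eps\|_6^2}=S .
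\end{equation}
Unless we say otherwise, $\eps$ runs through an arbitrary set of positive numbers accumulating at zero. Such solutions blow up at a point. Br\'ezis and Peletier \cite{BrPe} determined the rate of blow-up in a ball and made three conjectures for general domains. Han \cite{Ha} and Rey \cite{Re1,Re2} proved the first two. The third one, which concerns \eqref{eq} with a nonzero constant $a$, is our subject.

To describe it, let $G_a$ be the Dirichlet Green's function, normalized by $(-\Delta+a)G_a(\cdot,y)=4\pi\delta_y$. Its regular part, the Robin function and the zero set of the latter are
$$
H_a(x,y):=\frac1{|x-y|}-G_a(x,y),\qquad \phi_a(x):=H_a(x,x),\qquad \cN_a:=\{x\in\Omega:\ \phi_a(x)=0\}.
$$
The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(a)] $\Omega\subset\R^3$ is a bounded domain of class $C^2$.
\item[(b)] $a\in C^{0,1}(\overline\Omega)\cap C^{2,\sigma}_{\rm loc}(\Omega)$ for some $\sigma\in(0,1)$, and $-\Delta+a$ is coercive on $H^1_0(\Omega)$.
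\item[(c)] $\phi_a\ge0$ in $\Omega$.
\end{enumerate}
\end{assumption}

Condition (c) is the one imposed in \cite{BrPe}. By results of Br\'ezis \cite{Br} and Druet \cite{Dr}, it holds exactly when the infimum $S(a)$ of $\int_\Omega(|\nabla z|^2+az^2)/\|z\|_6^2$ over $H^1_0(\Omega)\setminus\{0\}$ equals $S$. The function $a$ is then \emph{critical} in the sense of Hebey and Vaugon \cite{HeVa} if and only if the compact set $\cN_a$ is not empty.

The difficult case of the conjecture is that of blow-up at a point $x_0\in\cN_a$, where it predicts $\eps\|u_\eps\|_\infty^4\to-32\,a(x_0)$. Frank, K\"onig and Kova\v{r}\'{\i}k \cite[Theorem 1.3]{FKK2} proved this, also for nonconstant $a$, assuming that the Hessian $D^2\phi_a$ is invertible on $\cN_a$. They left two problems open. The first is whether this nondegeneracy assumption can be dropped. The second, which they attribute to Br\'ezis, is whether $a$ can vanish at a point of $\cN_a$. At such a point the formula would not give the order of magnitude of $\|u_\eps\|_\infty$. We solve both problems.

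\begin{theorem}[Br\'ezis--Peletier conjecture]\label{thmBP}
Let $(u_\eps)$ be a family of solutions of \eqref{eq} satisfying \eqref{sobmin}. Let $x_\eps$ be a maximum point of $u_\eps$ and suppose that $x_\eps\to x_0$, as is always the case along a subsequence. Then $x_0\in\Omega$, $\nabla\phi_a(x_0)=0$,
\begin{equation}\label{rate1}
\lim_{\eps\to0}\eps\,\|u_\eps\|_\infty^2=\frac{32}\pi\,\phi_a(x_0),
\end{equation}
and $\|u_\eps\|_\infty\,u_\eps\to G_a(\cdot,x_0)$ uniformly away from $x_0$. If $\phi_a(x_0)=0$, then
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\eps\,\|u_\eps\|_\infty^4\ge-32\,a(x_0)>0,
\end{equation}
and
\begin{equation}\label{rate2}
\lim_{\eps\to0}\eps\,\|u_\eps\|_\infty^4=-32\,a(x_0)
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $a$ is real analytic near $x_0$ or, more generally, $\phi_a(x)=o(|\nabla\phi_a(x)|)$ as $x\to x_0$.
\item[(ii)] The family is indexed by an interval $(0,\eps_0)$ and $\eps\mapsto u_\eps\in C(\overline\Omega)$ is continuous.
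\end{enumerate}
\end{theorem}

Since constants are analytic, case (i) gives the conjecture with no additional hypothesis. It also contains the nondegenerate case. In \cite{FKK2} the original condition \eqref{sobmin} of \cite{BrPe} is replaced by its analogue with $\|u_\eps\|_{6-\eps}$ in the denominator. That condition implies \eqref{sobmin} by H\"older's inequality, and we shall see in Subsection \ref{sslog} that the two are equivalent for solutions.

Our second result shows that \eqref{rate2} is false in general, and that \eqref{liminf} is the only restriction on the limit.

\begin{theorem}[A smooth counterexample]\label{thmcounter}
Let $\Omega$ be as in Assumption \ref{ass} and let $x_0\in\Omega$. There is a critical $a\in C^\infty(\overline\Omega)$ with $\cN_a=\{x_0\}$ for which the following holds.
\begin{enumerate}
\item[(a)] For every $L\in[-32\,a(x_0),\infty]$ there are solutions $u_\eps$ of \eqref{eq}, for a sequence $\eps\to0$, with $\eps\|u_\eps\|_\infty^4\to L$.
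\item[(b)] For every $\beta\in(\frac14,\frac12)$ there are solutions $u_\eps$ of \eqref{eq}, for all small $\eps>0$, with $\|u_\eps\|_\infty=\eps^{-\beta+o(1)}$.
\end{enumerate}
All these families satisfy \eqref{sobmin} and their maximum points converge to $x_0$.
\end{theorem}

This pathology does not occur for \emph{least energy solutions}, by which we mean solutions of \eqref{eq} that minimize
$$
\cS_\eps[u]:=\frac{\int_\Omega(|\nabla u|^2+au^2)}{\|u\|_{6-\eps}^2},\qquad u\in H^1_0(\Omega)\setminus\{0\}.
$$

\begin{theorem}[Least energy solutions]\label{thmleast}
Let $a$ be critical and let $u_\eps$ be least energy solutions of \eqref{eq}. Then \eqref{sobmin} holds,
$$
\lim_{\eps\to0}\eps\,\|u_\eps\|_\infty^4=32\min_{\cN_a}|a|,
$$
and every limit of maximum points of $u_\eps$ is a point of $\cN_a$ at which this minimum is attained.
\end{theorem}

All three theorems use our answer to the question of Br\'ezis. In its statement the origin may be placed anywhere.

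\begin{theorem}[The sign of $a$ on $\cN_a$]\label{thmsign}
Suppose that $\Omega\subset B_R(0)$. Then, for all $x\ne y$ in $\Omega$,
\begin{equation}\label{compare}
G_a(x,y)\le K(x,y):=\frac1{|x-y|}\left(1+\frac{R^2|x-y|^2}{(R^2-|x|^2)(R^2-|y|^2)}\right)^{-1/2},
\end{equation}
and
\begin{equation}\label{sign}
a(x_0)\le-\frac{R^2}{(R^2-|x_0|^2)^2}<0\qquad\text{for all }x_0\in\cN_a .
\end{equation}
For $\Omega=B_R(0)$, the bound \eqref{sign} cannot be improved by any constant factor.
\end{theorem}

Previously only $a\le0$ on $\cN_a$ was known \cite[Corollary 2.2]{FKK1}. The strict inequality is a hypothesis in the results of \cite{FKK2} on the equation $-\Delta u+(a+\eps V)u=3u^5$, and it can now be deleted there. Note also that \eqref{compare} and the Hardy--Littlewood--Sobolev inequality give a short proof, under (a) and (b), of Druet's theorem that $\phi_a\ge0$ implies $S(a)=S$.

We now relate these results to earlier work. Apart from \cite{FKK2}, the closest paper is that of K\"onig and Laurain \cite{KL} on multi-bubble blow-up for the equation with $a+\eps V$. The observation that analyticity of the Robin function can replace nondegeneracy is theirs. They proved analyticity for constant $a$ and asked whether it holds for all analytic $a$. Lemma \ref{lemanalytic} shows that it does. They did not treat \eqref{eq}, and we do not treat multiple bubbles. Blowing-up solutions of \eqref{eq} with constant $a$ were constructed by del Pino, Dolbeault and Musso \cite{dPDM}. The kernel $K$ is, after a conformal map, the Green's function used by Benguria, Frank and Loss \cite{BFL} for the sharp Hardy--Sobolev--Maz'ya inequality.

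Let us explain the proofs. The kernel $K$ has identically vanishing Robin function, and Theorem \ref{thmsign} is a comparison principle: ordered Robin functions force ordered Green's functions. It is proved at a maximum point of $G_a(x,\cdot)/K(x,\cdot)$, by a version of Rayleigh's monotonicity law for effective resistances.

Our blow-up analysis is independent of the $H^1_0$ expansions in \cite{FKK2}. We first prove a pointwise bound of the type introduced by Han \cite{Ha}. We then write the Pohozaev identities for the integral form of \eqref{eq}, where they become exact statements about averages of $H_a$. This recovers the relations between $\eps$, the height and the position of the bubble found in \cite[Proposition 6.1]{FKK2}, but with remainders that are smaller by a power of $\eps$. That gain is essential in case (ii) of Theorem \ref{thmBP}. There we differentiate the energy with respect to $\eps$, in the spirit of Struwe's monotonicity trick \cite{St}, and obtain an approximate ordinary differential equation. The conjectured rate is an unstable equilibrium of this equation, and a solution that leaves it contradicts $\phi_a(x_0)=0$. For Theorem \ref{thmcounter} we use that $a\mapsto\phi_a$ is, on small scales, a perturbation of $\frac\pi2(-\Delta)^{-1/2}$. This allows us to prescribe $\phi_a$ near $x_0$, and we give it a sequence of wells accumulating at $x_0$.

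Theorem \ref{thmsign} is proved in Section \ref{seccomp}. Sections \ref{secfirst} and \ref{secrefine} contain the blow-up analysis, and Sections \ref{secproofs} and \ref{seccounter} the proofs of the other theorems. The properties of $H_a$ that we need are collected in an appendix.

We write $p:=6-\eps$, $q:=p/(p-1)$, $U:=U_{0,1}$, $\Gamma(z):=|z|^{-1}$ and $d(x):=\operatorname{dist}(x,\partial\Omega)$. Functions on $\Omega$ are extended by zero. On $\R^3$, $(-\Delta)^{-1}$ is convolution with $\Gamma/(4\pi)$. Implied constants are independent of $\eps$.


\section{A comparison principle: Proof of Theorem \ref{thmsign}}\label{seccomp}

\subsection{The bound on $G_a$}
By continuity in $R$ we may assume that $\overline\Omega\subset B:=B_R(0)$. Let $b_R(y):=-R^2(R^2-|y|^2)^{-2}$. For $x\in B$ we have
\begin{equation}\label{Keq}
(-\Delta+b_R)K(x,\cdot)=4\pi\delta_x\quad\text{in }B,\qquad
K(x,y)=\frac1{|x-y|}+\frac{b_R(x)}2|x-y|+\cO(|x-y|^2).
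\end{equation}
The expansion is immediate. The equation is checked directly for $K(0,y)=|y|^{-1}\sqrt{1-|y|^2/R^2}$, and it follows for all $x$ by covariance under the M\"obius transformations of $B$.

Fix $x\in\Omega$ and put $k:=K(x,\cdot)$ and $g:=G_a(x,\cdot)/k$. By Lemma \ref{lemH} and elliptic regularity, $g$ is Lipschitz on $\overline B$ and $C^2$ in $\Omega\setminus\{x\}$. It vanishes outside $\Omega$, and $g(x)=1$. Suppose that \eqref{compare} fails for this $x$. Then $M:=\max g>1$ is attained at some $y\in\Omega\setminus\{x\}$, and
\begin{equation}\label{gmax}
M-g(z)=\cO(|z-y|^2),\qquad \nabla g(z)=\cO(|z-y|).
\end{equation}

Let $Q:=K(y,\cdot)/k$. By the formula for $K$, $Q(z)$ is $|z-x|/|z-y|$ times a smooth positive function on $\overline B$. By \eqref{Keq},
\begin{equation}\label{Qeq}
\operatorname{div}(k^2\nabla Q)=0\qquad\text{in }B\setminus\{x,y\}.
\end{equation}
Consider
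$$
w:=g\,K(y,\cdot)-M\,G_a(y,\cdot)=G_a(x,\cdot)\,Q-M\,G_a(y,\cdot).
$$
By \eqref{Keq} and \eqref{gmax}, $w$ is Lipschitz on $\overline\Omega$ with $w(y)=M\phi_a(y)$, and it vanishes on $\partial\Omega$. From \eqref{Qeq} we get, away from $x$ and $y$,
$$
(-\Delta+a)w=F:=-2k\,\nabla g\cdot\nabla Q .
$$
Since $|F(z)|\lesssim|z-x|^{-1}+|z-y|^{-1}$, we have $F\in L^2(\Omega)$, and the equation holds weakly in all of $\Omega$. Hence $4\pi w(y)=\int_\Omega G_a(y,\cdot)F$ and, by coercivity, $\int_\Omega wF\ge0$. Together these give
$$
4\pi M^2\phi_a(y)\le\int_\Omega g\,k\,Q\,F=\int_B\nabla(M^2-g^2)\cdot k^2Q\nabla Q=-\int_B(M^2-g^2)\,k^2|\nabla Q|^2 .
$$
In the last step we integrated by parts using \eqref{Qeq}. There is no boundary term on $\partial B$, where $k=0$. The terms on spheres of radius $r$ about $x$ and $y$ are $\cO(r)$, the latter because of \eqref{gmax}.

The last integral is strictly positive, since near $x$ we have $g<M$ and $Q$ is not constant. Thus $\phi_a(y)<0$, contrary to Assumption \ref{ass}(c). This proves \eqref{compare}. We record the consequence
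\begin{equation}\label{Hpos}
H_a(y,z)\gtrsim|y-z|\qquad\text{for all }y,z\in\Omega .
\end{equation}

\subsection{The bound on $a$ and its sharpness}
If $x_0\in\cN_a$, then $\nabla\phi_a(x_0)=0$. Therefore \eqref{H1}, \eqref{compare} and \eqref{Keq} give
$$
-\tfrac12a(x_0)|y-x_0|\ge-\tfrac12b_R(x_0)|y-x_0|+\cO(|y-x_0|^2).
$$
Letting $y\to x_0$, we obtain \eqref{sign}.

For the sharpness we may take $\Omega=B_1(0)$. The example comes from the Br\'ezis--Nirenberg problem on hyperbolic balls \cite{Sta}. Let $R'>1$, $\tau(r):=\operatorname{artanh}(r/R')$ and $\kappa:=\pi/(2\tau(1))$. The radial functions
$$
r^{-1}\sqrt{1-(r/R')^2}\,\sin(\kappa\tau(r)),\qquad r^{-1}\sqrt{1-(r/R')^2}\,\cos(\kappa\tau(r))
$$
are annihilated by $-\Delta+(1+\kappa^2)b_{R'}$ for $r>0$. The first is smooth and positive on $\overline\Omega$, so $-\Delta+tb_{R'}$ is coercive for $0\le t\le1+\kappa^2$. The second is the Green's function with pole $0$, so $\phi_{(1+\kappa^2)b_{R'}}(0)=0$. By the resolvent identity, $t\mapsto\min_\Omega\phi_{tb_{R'}}$ is continuous, and it is positive at $t=0$. Hence $a=tb_{R'}$ is critical for some $t\le1+\kappa^2$. This function satisfies $|a(x)|\le(1+\kappa^2)(1-|x|^2)^{-2}$ in $\Omega$, and $\kappa\to0$ as $R'\to1$. \qed


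\section{A first expansion}\label{secfirst}

Let $(u_\eps)$ be a family of solutions of \eqref{eq} satisfying \eqref{sobmin}. We usually drop the index $\eps$. Let $x$ be a maximum point of $u$ and put
$$
\lambda:=\|u\|_\infty^{2-\eps/2},\qquad d:=d(x),\qquad\Omega_\lambda:=\lambda(\Omega-x),\qquad v(z):=\frac{u(x+z/\lambda)}{u(x)} .
$$
Then $0\le v\le1=v(0)$ and
\begin{equation}\label{veq}
-\Delta v+\lambda^{-2}a(x+\cdot/\lambda)\,v=3v^{p-1}\qquad\text{in }\Omega_\lambda .
\end{equation}
This section is devoted to the following statement.

\begin{proposition}\label{propfirst}
As $\eps\to0$, we have $\lambda\to\infty$, and $v\to U$ locally uniformly and in $\dot H^1(\R^3)$. Moreover,
$$
\eps\log\lambda\to0,\qquad v\lesssim U\quad\text{on }\R^3,\qquad d\gtrsim1 .
$$
\end{proposition}

It suffices to prove this along a subsequence of any given sequence, so we pass to subsequences freely.

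\subsection{Convergence to the bubble}
By coercivity, $\|u\|_\infty\gtrsim1$. If $\|u\|_\infty$ stayed bounded, $u$ would converge in $C^1(\overline\Omega)$ to a Sobolev optimizer with bounded support, which does not exist. Thus $\lambda\to\infty$. By \eqref{veq} and \eqref{sobmin},
$$
\|v\|_6^6\le\int v^p\lesssim\|\nabla v\|_2^2\lesssim\|v\|_6^2,
$$
so $v$ is bounded in $\dot H^1(\R^3)$. By elliptic estimates up to the boundary, $v$ is uniformly Lipschitz. Hence $v\to v_0$ weakly and locally uniformly, with $\max v_0=v_0(0)=1$.

By the Br\'ezis--Lieb lemma \cite{BrLi}, a bounded optimizing sequence for the Sobolev inequality with nonzero weak limit converges strongly. Thus $v\to v_0$ in $\dot H^1$, and $v_0$ is a multiple of a bubble. As $v_0>0$ everywhere, $\lambda d\to\infty$. Then $-\Delta v_0=3v_0^5$, and so $v_0=U$.

Next, $\lambda^{-2}\|v\|_2^2\lesssim\|v-U\|_6^2+\lambda^{-1}\to0$. Testing \eqref{veq} with $v$ therefore gives $\int v^p\to\int U^6$. Using also Hardy's inequality, we conclude that
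\begin{equation}\label{tails}
\int_{|z|>\rho}\left(|\nabla v|^2+|z|^{-2}v^2+v^p\right)\to0\qquad\text{whenever }\rho=\rho_\eps\to\infty .
\end{equation}

\subsection{The bound on $\eps\log\lambda$}\label{sslog}
We use a Pohozaev identity with a logarithmic cut-off. Let $\lambda^{1/12}\le\rho\le\lambda^{1/5}$. Choose a smooth $0\le\eta\le1$ with $\eta=1$ for $|z|\le\rho$, $\eta=0$ for $|z|\ge\rho^2$ and $|z||\nabla\eta|\lesssim1/\log\lambda$. For $|z_0|\le\rho$, multiply \eqref{veq} by $\eta\,((z-z_0)\cdot\nabla v+v/2)$ and integrate by parts. The terms containing $\nabla\eta$ are $o(1/\log\lambda)$ by \eqref{tails}. The term containing $a$ is $\cO(\lambda^{-2}\rho^4)$, because $\|v\|_{L^2(B_{\rho^2})}\lesssim\rho^2$. With $n$ the outer normal, we obtain
\begin{equation}\label{logpoho}
\frac{3\eps}{2p}\int\eta\,v^p=\frac12\int_{\partial\Omega_\lambda}\eta\,(z-z_0)\cdot n\,|\nabla v|^2+o\Big(\frac1{\log\lambda}\Big).
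\end{equation}

If $\lambda d\ge\lambda^{1/6}$, take $\rho=\lambda^{1/12}$ and $z_0=0$. The boundary term then vanishes. Otherwise take $\rho=\lambda^{1/5}$ and $z_0=z_1+n(z_1)$, where $z_1$ is a point of $\partial\Omega_\lambda$ nearest to $0$. Since $\partial\Omega$ is $C^2$, for $z\in\partial\Omega_\lambda$ with $|z|\le\rho^2$ we have $(z-z_1)\cdot n(z)=\cO(\rho^4/\lambda)$ and $n(z)=n(z_1)+\cO(\rho^2/\lambda)$. Hence $(z-z_0)\cdot n(z)=-1+o(1)$, and the boundary term is nonpositive. In both cases \eqref{logpoho} gives $\eps\log\lambda\to0$.

In particular,
\begin{equation}\label{height}
\|u\|_\infty^2=(1+o(1))\,\lambda,\qquad U^{-\eps}\lesssim1\quad\text{on }\Omega_\lambda .
\end{equation}
Moreover, $\|\nabla u\|_2^2/\|u\|_p^2=\lambda^{\eps/p}\|\nabla v\|_2^2/\|v\|_p^2\to S$, which is the hypothesis used in \cite{FKK2}.

\subsection{The pointwise bound}
By \eqref{Gbounds}, $v\lesssim\Gamma*v^{p-1}$. Distinguishing the cases $v\ge1/\lambda$ and $v<1/\lambda$, we see that $v^{p-1}\le2v^5+\lambda^{-4}1_{\Omega_\lambda}$. Therefore
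$$
v\lesssim U+\Gamma*v^5 .
$$
The Kelvin transform $v^*(z):=|z|^{-1}v(z/|z|^2)$ satisfies the same inequality, and $v^*\to U^*=U$ in $L^6$. For each $\eps$ it is bounded and at most $|z|^{-1}$, so it belongs to $L^{10}$. Since $(v^*)^5\lesssim U^5+|v^*-U|^4v^*$, the inequalities of Hardy--Littlewood--Sobolev and H\"older yield
$$
\|v^*\|_{10}\lesssim1+\|v^*-U\|_6^4\,\|v^*\|_{10}.
$$
Thus $(v^*)^5$ is bounded in $L^{6/5}\cap L^2$, and so $\Gamma*(v^*)^5$ and $v^*$ are bounded in $L^\infty$. This means $v\lesssim|z|^{-1}$. As $v\le1$, we get $v\lesssim U$.

\subsection{Two Pohozaev identities}
We introduce a probability density on $\Omega$ and the associated average,
\begin{equation}\label{nudef}
\nu(y):=\frac{\lambda^3\,v(\lambda(y-x))^{p-1}}{\int v^{p-1}},\qquad\langle F\rangle:=\iint F(y,z)\,\nu(y)\,\nu(z)\,dy\,dz .
\end{equation}
By the pointwise bound and \eqref{height}, $\nu(y)\lesssim\lambda^3U(\lambda(y-x))^5$. For $r\ge1/\lambda$, the set $\{|y-x|>r\}$ therefore has $\nu$-measure $\cO((\lambda r)^{-2})$, and $|\cdot|^{-2}*\nu\lesssim r^{-2}$ on this set. Hence
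\begin{equation}\label{far}
\big\langle|y-z|^{-2}\,1_{\{\max(|y-x|,|z-x|)>r\}}\big\rangle\lesssim r^{-2}(\lambda r)^{-2}.
\end{equation}

\begin{lemma}\label{lempoho}
Let $\cE:=(y-x)\cdot\nabla_y+(z-x)\cdot\nabla_z$. Then
$$
\langle\nabla_yH_a\rangle=\langle\nabla_zH_a\rangle=0,\qquad\langle(1+\cE)H_a\rangle=\frac{4\pi}{3p}\,\eps\lambda\,\frac{\int v^p}{(\int v^{p-1})^2}.
$$
\end{lemma}

\begin{proof}
Since $u$ vanishes on $\partial\Omega$,
$$
\int_\Omega u^{p-1}\nabla u=0,\qquad\int_\Omega u^{p-1}\big(u+2(y-x)\cdot\nabla u\big)=-\frac\eps p\int_\Omega u^p .
$$
On the left sides we keep the factor $u^{p-1}$ and insert $u(y)=\frac3{4\pi}\int G_a(y,z)u(z)^{p-1}dz$ in the other factor. All integrals converge absolutely by \eqref{Gbounds}. By the symmetry of $G_a$ we obtain
$$
\langle\nabla_yG_a\rangle=0,\qquad\frac3{4\pi}\Big(\int_\Omega u^{p-1}\Big)^2\langle(1+\cE)G_a\rangle=-\frac\eps p\int_\Omega u^p .
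$$
The singular part $|y-z|^{-1}$ does not contribute. Indeed, its $y$-gradient is antisymmetric in $(y,z)$, and it is annihilated by $1+\cE$. Rescaling gives the claim.
\end{proof}

\subsection{Excluding boundary concentration}
Suppose that $d\to0$. For $z\in B_{d/2}(x)$, the function $y\mapsto H_a(y,z)-H_0(y,z)+\frac12a(z)|y-z|$ is uniformly bounded by \eqref{Hbounds}, and its Laplacian is
$$
\frac{a(z)-a(y)}{|y-z|}+a(y)H_a(y,z)=\cO(d^{-1}).
$$
By the interior gradient estimate, $\nabla_yH_a=\nabla_yH_0+\cO(d^{-1})$ on $B_{d/2}(x)\times B_{d/2}(x)$.

The domains $(\Omega-x)/d$ converge to a half-space $\{\xi\cdot n<1\}$ with $|n|=1$. Comparison with the Green's functions of an interior tangent ball and of the complement of an exterior one shows that $d\,H_0(x+d\xi,x+d\zeta)\to|\xi-\bar\zeta|^{-1}$, where $\bar\zeta$ is the reflection of $\zeta$ in the plane $\{\xi\cdot n=1\}$. By harmonicity, the convergence holds in $C^1$ for $|\xi|,|\zeta|\le1/2$. Since $\lambda d\to\infty$, the rescaled density $\nu$ converges to the Dirac mass at $0$. Using \eqref{Gbounds} and \eqref{far} with $r=d/2$, we conclude that
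$$
d^2\langle\nabla_yH_a\rangle\to\nabla_\xi|\xi-2n|^{-1}\big|_{\xi=0}=n/4 .
$$
This contradicts Lemma \ref{lempoho} and completes the proof of Proposition \ref{propfirst}. \qed


\section{Refining the expansion}\label{secrefine}

We keep the notation of the previous section and introduce the constants
$$
m_*:=\frac4{\pi^2}\int U^6\log U,\qquad c_*:=\frac1{18}\Big(6m_*-\log\frac{\pi^2}4\Big).
$$
Recall that $\int U^6=\pi^2/4$ and $\int U^5=4\pi/3$. The outcome of this section is the following proposition. In \eqref{P4} the derivative is taken with the function $u$ held fixed.

\begin{proposition}\label{propsecond}
As $\eps\to0$, we have $\eps^{-1/2}\lesssim\lambda\lesssim\eps^{-1}$ and
\begin{align}
\nabla\phi_a(x)&=\cO(\lambda^{-1}),\label{P1}\\
\eps&=\frac{32}\pi\,\phi_a(x)\lambda^{-1}-32\,a(x)\lambda^{-2}+\cO(\eps^{5/4}),\label{P2}\\
\log\frac{\cS_\eps[u]}S&=\frac\eps6(1+\log\lambda)+c_*\eps+\frac83\,a(x)\lambda^{-2}+\cO(\eps^{5/4}),\label{P3}\\
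(\partial_\eps\log\cS_\eps)[u]&=\frac16\log\lambda+c_*+\cO(\eps^{1/2}).\label{P4}
\end{align}
\end{proposition}

Until the end of the proof we measure errors in terms of
$$
\delta:=\eps+\phi_a(x)\lambda^{-1}+\lambda^{-2}=o(1).
$$

\subsection{The bound on $v-U$}

\begin{lemma}\label{lemw}
$|v-U|\lesssim\delta\,U^{-1}$ on $\R^3$.
\end{lemma}

\begin{proof}
Define $h$ on $\R^3$ by $v=3(-\Delta)^{-1}v^{p-1}-h$. For $z\in\Omega_\lambda$,
$$
h(z)=\frac3{4\pi\lambda}\Big(\int v^{p-1}\Big)\int_\Omega H_a(x+z/\lambda,y)\,\nu(y)\,dy .
$$
If $|z|\le\lambda d/2$, then $|H_a(x+z/\lambda,y)|\lesssim\phi_a(x)+|z|/\lambda+|y-x|$ by \eqref{Hbounds} and \eqref{H1}. Since $\int|y-x|\,\nu\lesssim\lambda^{-1}$, this gives $|h|\lesssim\delta U^{-1}$ there. For all other $z$ we have $|h|\lesssim U\lesssim\lambda^{-2}U^{-1}$. Moreover, $|v^{p-1}-v^5|\lesssim\eps U^4$. Hence $w:=v-U$ satisfies
\begin{equation}\label{weq}
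w=(-\Delta)^{-1}(Pw)+\cO(\delta U^{-1}),\qquad P:=3\sum_{j=0}^4v^jU^{4-j}\lesssim U^4 .
\end{equation}

Let $N:=\sup U|w|$, and suppose that $N/\delta\to\infty$ along a sequence. Put $\tilde w:=w/N$. Since $(-\Delta)^{-1}U^3\lesssim U^{1/2}$, equation \eqref{weq} gives $U|\tilde w|\lesssim U^{3/2}+o(1)$. Thus $\sup U|\tilde w|=1$ is attained in a fixed ball. By \eqref{veq}, $\Delta\tilde w$ is locally bounded, so along a subsequence $\tilde w\to w_0\not\equiv0$ in $C^1_{\rm loc}$.

By dominated convergence, $w_0=15(-\Delta)^{-1}(U^4w_0)$. As $U^4w_0\in L^{6/5}$, we have $w_0\in\dot H^1$. Every $\dot H^1$ solution of $-\Delta w_0=15U^4w_0$ is a linear combination of $U+2z\cdot\nabla U$ and the $\partial_jU$ \cite{Re2,BE}. But $v$ and $U$ both attain their maximum $1$ at the origin, so $w_0(0)=0$ and $\nabla w_0(0)=0$. This forces $w_0\equiv0$, a contradiction.
\end{proof}

\subsection{Expanding the integrals}
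For a function $f$ on $\Omega$, let
$$
\cD[f]:=\frac1{4\pi}\iint\frac{f(y)f(z)}{|y-z|},\qquad\cH[f]:=\frac1{4\pi}\iint H_a(y,z)f(y)f(z),\qquad\cG[f]:=\cD[f]-\cH[f].
$$
Thus $\cG[f]=\int_\Omega f\,(-\Delta+a)^{-1}f$. We use $\cD$ also for functions on $\R^3$. The next lemma makes no use of the equation, and we shall apply it to test functions as well.

\begin{lemma}\label{lemint}
Let $\eps\to0$, $\lambda\to\infty$ and $\eps\log\lambda\to0$, and let $x$ stay in a compact subset of $\Omega$. Let $0\le v\le1$ be functions that vanish outside $\Omega_\lambda$ and satisfy $v\lesssim U$ and $|v-U|\lesssim\delta U^{-1}$. Then, in the notation \eqref{nudef},
\begin{align}
\langle H_a\rangle&=\phi_a(x)-\tfrac\pi2\,a(x)\lambda^{-1}+\cO(\lambda^{-1}\delta^{1/4}),\label{I1}\\
\langle(\nabla_y+\nabla_z)H_a\rangle&=\nabla\phi_a(x)+\cO(\lambda^{-1}),\label{I2}\\
\langle(1+\cE)H_a\rangle&=\phi_a(x)-\pi\,a(x)\lambda^{-1}+\cO(\lambda^{-1}\delta^{1/4}).\label{I3}
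\end{align}
Moreover, $f(y):=v(\lambda(y-x))^{p-1}$ satisfies
\begin{equation}\label{I4}
\log\frac{\|f\|_q^2}{S\,\cG[f]}=\frac\eps p\log\lambda+c_*\eps+\frac{16}{3\pi}\,\phi_a(x)\lambda^{-1}-\frac83\,a(x)\lambda^{-2}+\cO(\delta^{5/4}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The hypotheses give
\begin{equation}\label{vdiff}
|v^{p-1}-U^5|\lesssim\min\{\delta U^3,U^5\},\qquad\text{hence}\qquad\int(1+|z|)\,|v^{p-1}-U^5|\lesssim\delta^{1/2}.
\end{equation}
The radial function $\frac3{4\pi}|\cdot|*U^5$ has Laplacian $2U$ and equals $2$ at the origin, so it is $\sqrt{1+r^2}+r^{-1}\operatorname{arsinh}r$. Its integral against $\frac3{4\pi}U^5$ is $\frac{3\pi}4+\frac\pi4=\pi$. Together with \eqref{vdiff}, this shows that
$$
\langle|y-z|\rangle=\pi\lambda^{-1}+\cO(\lambda^{-1}\delta^{1/2}),\qquad\langle y-x\rangle=\cO(\lambda^{-1}\delta^{1/2}).
$$
We also have $\langle|y-x|\rangle\lesssim\lambda^{-1}$ and $\langle|y-x|^2\rangle\lesssim\lambda^{-2}\log\lambda\lesssim\lambda^{-1}\delta^{1/4}$.

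Now average the three expansions in Lemma \ref{lemH}. Outside a fixed neighborhood of $(x,x)$ all terms in them are $\cO(|y-z|^{-2})$ by \eqref{Gbounds}, so that region contributes $\cO(\lambda^{-2})$ by \eqref{far}. This proves \eqref{I1}--\eqref{I3}.

\emph{Step 2.} Let $w:=v-U$ and $m:=\frac4{\pi^2}\int U^5w=\cO(\delta)$. We have
$$
\int U^4w^2\lesssim\int\min\{\delta^2U^2,U^6\}\lesssim\delta^{3/2},\qquad\int U^{9/2}|w|\lesssim\delta .
$$
Taylor expansion in $w$ and $\eps$ therefore gives
\begin{equation}\label{vp}
\begin{split}
\int v^p&=\frac{\pi^2}4\big(1+6m-m_*\eps\big)+\cO(\delta^{3/2}),\\
\int Uv^{p-1}&=\frac{\pi^2}4\big(1+5m-m_*\eps\big)+\cO(\delta^{3/2}),\\
\int v^p\log v&=\frac{\pi^2}4\,m_*+\cO(\delta).
\end{split}
\end{equation}
Since $(-\Delta)^{-1}U^5=U/3$ and $\cD[v^{p-1}-U^5]\lesssim\delta^2\|U^3\|_{6/5}^2$, it follows that
$$
\lambda^5\,\cD[f]=\cD[v^{p-1}]=\frac{\pi^2}{12}\big(1+10m-2m_*\eps\big)+\cO(\delta^{3/2}).
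$$
On the other hand, $\|f\|_q^2=(\lambda^{-3}\int v^p)^{2/q}$ with $2/q=5/3-\eps/(3p)$. In the quotient the terms with $m$ cancel. Using $S=3(\pi^2/4)^{2/3}$, we find
$$
\log\frac{\|f\|_q^2}{S\,\cD[f]}=\frac\eps p\log\lambda+c_*\eps+\cO(\delta^{3/2}).
$$
Finally, $\cH[f]=\frac1{4\pi}\lambda^{-6}(\int v^{p-1})^2\langle H_a\rangle$, so $\cH[f]/\cD[f]=\frac{16}{3\pi}\lambda^{-1}\langle H_a\rangle(1+\cO(\delta^{1/2}))$. With \eqref{I1}, this proves \eqref{I4}.
\end{proof}

\subsection{Proof of Proposition \ref{propsecond}}
By Proposition \ref{propfirst} and Lemma \ref{lemw}, Lemma \ref{lemint} applies to our solutions. Lemma \ref{lempoho} and \eqref{I2} give \eqref{P1}. Lemma \ref{lempoho}, \eqref{I3}, \eqref{vdiff} and \eqref{vp} give \eqref{P2} with the remainder $\cO(\delta^{5/4})$.

By Theorem \ref{thmsign}, $a$ is negative near $\cN_a$, while $\phi_a\gtrsim1$ away from $\cN_a$. For large $\lambda$, the sum of the two main terms in \eqref{P2} is therefore $\gtrsim\phi_a(x)\lambda^{-1}+\lambda^{-2}$. Hence $\delta\lesssim\eps+\delta^{5/4}$, that is, $\delta\lesssim\eps$. This proves \eqref{P2} as stated, and with it $\lambda^{-2}\lesssim\eps\lesssim\lambda^{-1}$.

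Since $u=3(-\Delta+a)^{-1}u^{p-1}$, we have $\cS_\eps[u]=\|u^{p-1}\|_q^2/\cG[u^{p-1}]$. Thus \eqref{P3} follows from \eqref{I4} after eliminating $\phi_a(x)$ by means of \eqref{P2}. Finally, differentiation and rescaling give
$$
(\partial_\eps\log\cS_\eps)[u]=\frac2{p^2}\left(3\log\lambda+p\,\frac{\int v^p\log v}{\int v^p}-\log\int v^p\right),
$$
and \eqref{P4} follows from \eqref{vp}. \qed


\section{Proof of Theorems \ref{thmBP} and \ref{thmleast}}\label{secproofs}

\subsection{Proof of Theorem \ref{thmBP}, except for case (ii)}
Proposition \ref{propfirst} and \eqref{P1} give $x_0\in\Omega$ and $\nabla\phi_a(x_0)=0$, and \eqref{rate1} follows from \eqref{P2} and \eqref{height}. By \eqref{height} and \eqref{vdiff},
$$
\|u\|_\infty\,u(y)=(1+o(1))\int_\Omega G_a(y,z)\,\nu(z)\,dz .
$$
By \eqref{Gbounds} and the pointwise bound on $\nu$, this tends to $G_a(y,x_0)$ uniformly away from $x_0$.

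Let now $\phi_a(x_0)=0$ and put $A:=-32\,a(x_0)$, which is positive by Theorem \ref{thmsign}. Multiplying \eqref{P2} by $\lambda^2$, we get
\begin{equation}\label{key}
(1+o(1))\,\eps\lambda^2=A+\frac{32}\pi\,\lambda\,\phi_a(x).
\end{equation}
As $\phi_a\ge0$, this proves \eqref{liminf}. If $\phi_a=o(|\nabla\phi_a|)$ at $x_0$, then $\lambda\phi_a(x)\to0$ by \eqref{P1}, and \eqref{rate2} follows.

If $a$ is analytic near $x_0$, then so is $\phi_a$, by Lemma \ref{lemanalytic}. \L ojasiewicz's gradient inequality \cite{Lo} says that an analytic function $\phi$ with $\phi(x_0)=0$ satisfies $|\phi|^\vartheta\lesssim|\nabla\phi|$ near $x_0$ for some $\vartheta\in(0,1)$. Hence $\phi_a=o(|\nabla\phi_a|)$, and case (i) is complete.

\subsection{Continuous families}
We begin with a statement about a fixed positive value of $\eps$. The analyticity of the nonlinearity on positive functions, which we use here, has been exploited by Dancer \cite{Da}.

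\begin{lemma}\label{lemdiff}
Let $\eps\mapsto u_\eps\in C(\overline\Omega)$ be a continuous family of solutions of \eqref{eq} on an open subinterval of $(0,1)$. Then $e(\eps):=\log(\cS_\eps[u_\eps]/S)$ is $C^1$, and $e'(\eps)=(\partial_\eps\log\cS_\eps)[u_\eps]$.
\end{lemma}

\begin{proof}
Let $X:=\{u\in C^1(\overline\Omega):u|_{\partial\Omega}=0\}$. The operator $(-\Delta+a)^{-1}:L^\infty(\Omega)\to X$ is compact, so the family is continuous in $X$. Fix $\eps_1$ and put $u_1:=u_{\eps_1}$. By Hopf's lemma, $u\mapsto u/u_1$ is bounded from $X$ to $L^\infty(\Omega)$. Writing $u^{5-\eps}=u_1^{5-\eps}(u/u_1)^{5-\eps}$, we see that
$$
\mathcal F(\eps,u):=u-3(-\Delta+a)^{-1}u^{5-\eps}\qquad\text{and}\qquad J(\eps,u):=\log\cS_\eps[u]
$$
are real analytic near $(\eps_1,u_1)$ in $\R\times X$. Moreover, $D_u\mathcal F$ is a compact perturbation of the identity. By the Lyapunov--Schmidt reduction, the zeros of $\mathcal F$ near $(\eps_1,u_1)$ form an analytic subset $Z$ of a finite-dimensional analytic manifold.

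Let $j:=\partial_\eps J(\eps_1,u_1)$. Suppose that $e$ does not have derivative $j$ at $\eps_1$. Then, for some $\eta>0$, the point $(\eps_1,u_1)$ lies in the closure of the semianalytic set
$$
Z_\eta:=\big\{(\eps,u)\in Z:\ |J(\eps,u)-J(\eps_1,u_1)-j(\eps-\eps_1)|>\eta\,|\eps-\eps_1|\big\}.
$$
By the curve selection lemma \cite{Lo}, there is an analytic arc $(\eps(t),u(t))$ that starts at $(\eps_1,u_1)$ and lies in $Z_\eta$ for $t>0$. Since $D_uJ=0$ on $Z$, along this arc $\frac d{dt}J=(j+o(1))\,\eps'(t)$. By analyticity, $\eps'(t)$ does not change sign for small $t>0$. Integrating, we find that the arc is not in $Z_\eta$ for small $t$, a contradiction. The continuity of $e'$ follows from that of $\partial_\eps J$.
\end{proof}

For any family as in Theorem \ref{thmBP} with $\phi_a(x_0)=0$, let $e:=\log(\cS_\eps[u_\eps]/S)$ and
$$
\theta:=\frac A{\eps\lambda^2},\qquad Y:=12\Big(\frac e\eps-c_*\Big)+\log\frac\eps A .
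$$
By \eqref{key} and \eqref{P3},
\begin{equation}\label{Y}
\limsup_{\eps\to0}\theta\le1,\qquad Y=2-\theta-\log\theta+o(1).
\end{equation}
The function $2-\theta-\log\theta$ is strictly decreasing and equals $1$ at $\theta=1$. The claim \eqref{rate2} means that $\theta\to1$.

\begin{proof}[Proof of case (ii) of Theorem \ref{thmBP}]
We regard $Y$ as a function of $t:=\log(1/\eps)$. By Lemma \ref{lemdiff}, \eqref{P3} and \eqref{P4}, it is $C^1$ and
\begin{equation}\label{ODE}
\frac{dY}{dt}=12\Big(\frac e\eps-e'\Big)-1=1-\frac{a(x)}{a(x_0)}\,\theta+\cO\big(\exp(-t/4)\big).
\end{equation}
Suppose that $\liminf\theta<1$. By \eqref{Y}, there is $\eta>0$ such that $Y>1+\eta$ at arbitrarily large times. By \eqref{Y} and \eqref{ODE}, there is $c>0$ such that $dY/dt\ge c$ whenever $t$ is large and $Y\ge1+\eta$. It follows that $Y\ge ct-C$ for all large $t$.

By \eqref{Y} we have $\theta\lesssim\exp(-Y)$, so $\theta$ decays exponentially in $t$. Integrating \eqref{ODE} now gives $Y=t+\cO(1)$, and hence $\theta\lesssim\eps$. This says that $\eps\lambda\gtrsim1$, which contradicts \eqref{rate1} because $\phi_a(x_0)=0$.
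\end{proof}

\subsection{Upper and lower bounds on the energy}
The next two lemmas will be used again in Section \ref{seccounter}.

\begin{lemma}\label{lemtest}
Let $\eps$, $\lambda$ and $x$ be as in Lemma \ref{lemint}, and let $W:=(-\Delta+a)^{-1}(1_\Omega U_{x,\lambda}^{p-1})$. Then $\log(\cS_\eps[W]/S)$ is at most the right side of \eqref{I4}. Moreover, $0\le W\lesssim U_{x,\lambda}$ and $\|W\|_p\gtrsim1$.
\end{lemma}

\begin{proof}
Let $f:=1_\Omega U_{x,\lambda}^{p-1}$. Then $\int_\Omega(|\nabla W|^2+aW^2)=\cG[f]\le\|f\|_q\|W\|_p$, so $\cS_\eps[W]\le\|f\|_q^2/\cG[f]$. Apply Lemma \ref{lemint} with $v=1_{\Omega_\lambda}U$. The same inequality gives $\|W\|_p\gtrsim1$, and the pointwise bound follows from \eqref{Gbounds}.
\end{proof}

\begin{lemma}\label{lemconc}
Let $0\le u=u_\eps\in H^1_0(\Omega)$ satisfy $\|u\|_p=1$ and $\cS_\eps[u]\le S+o(1)$, and let $f:=u^{p-1}$. Then
\begin{equation}\label{dual}
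\cS_\eps[u]^{-1}\le S^{-1}\|f\|_{6/5}^2-\cH[f],
\end{equation}
and \eqref{sobmin} holds. Moreover, there are $\xi=\xi_\eps\in\R^3$ and $\ell=\ell_\eps\to\infty$ such that, with $c_0:=\|U\|_6^{-5}$,
$$
\|f-c_0U_{\xi,\ell}^5\|_{6/5}\to0,\qquad\int_{B_r(\xi)}u^p\to1\quad\text{whenever }r\ell\to\infty .
$$
\end{lemma}

\begin{proof}
We use the sharp Hardy--Littlewood--Sobolev inequality $\cD[f]\le S^{-1}\|f\|_{6/5}^2$. Its optimizers are the multiples of the functions $U_{\xi,\ell}^5$ \cite{Li}, and its normalized optimizing sequences are relatively compact in $L^{6/5}$ up to translations and dilations \cite{Lio}.

By the Cauchy--Schwarz inequality, $1=(\int fu)^2\le\cS_\eps[u]\,\cG[f]$. This gives \eqref{dual}. We have $\cH[f]\ge0$ by \eqref{Hpos} and $\|f\|_{6/5}\le1+\cO(\eps)$ by H\"older's inequality. Thus $f$ is an optimizing sequence with $\|f\|_{6/5}\to1$. This provides $\xi$ and $\ell$, and $\ell\to\infty$ because $f$ vanishes outside $\Omega$.

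Note that
\begin{equation}\label{kappa}
f^{6/5}=(u^p)^\kappa,\qquad\kappa:=1-\frac\eps{5p}.
\end{equation}
If $r\le1/2$ and $r\ell\to\infty$, H\"older's inequality gives $(\int_{B_r(\xi)}u^p)^\kappa\ge\int_{B_r(\xi)}f^{6/5}\to1$. This concentration implies $\|u\|_2\to0$, so $\|\nabla u\|_2^2\le S+o(1)$. Since $\|u\|_6\ge1-o(1)$, we obtain \eqref{sobmin}.
\end{proof}

\subsection{Proof of Theorem \ref{thmleast}}
Let $x_1$ minimize $|a|$ on $\cN_a$ and put $A_1:=-32\,a(x_1)>0$. Lemma \ref{lemtest} at the point $x_1$, with $\lambda^2=A_1/\eps$, shows that the least energy solutions satisfy
\begin{equation}\label{upper}
\log\frac{\cS_\eps[u_\eps]}S\le\frac\eps{12}\Big(1+\log\frac{A_1}\eps\Big)+c_*\eps+o(\eps).
\end{equation}
By Lemma \ref{lemconc}, they satisfy \eqref{sobmin}. Take any sequence along which $x_\eps\to x_0$. If $\phi_a(x_0)>0$, then by \eqref{rate1} and \eqref{P3} the left side of \eqref{upper} is $\frac\eps6\log\frac1\eps+\cO(\eps)$, which is impossible. So $x_0\in\cN_a$, and \eqref{upper} reads $Y\le1+\log(A_1/A)+o(1)$. Since $A_1\le A$, comparison with \eqref{Y} forces $A=A_1$ and $\theta\to1$. \qed


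\section{Proof of Theorem \ref{thmcounter}}\label{seccounter}

In this section $B_r:=B_r(0)$, and $\chi\in C_c^\infty(B_2)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $B_1$. For noninteger $s>0$ we write $C^s$ for the H\"older space of order $s$.

\subsection{Prescribing the Robin function}

\begin{proposition}\label{propprescribe}
Let $\Phi\in C^\infty(\R^3)$ vanish at $0$, be positive elsewhere, and equal $U^2$ outside $B_2$. Let $x_0\in\Omega$. Then there are $c,\rho>0$ and $a\in C^\infty(\overline\Omega)$, with $-\Delta+a$ coercive, such that $\phi_a=c\,\Phi((\cdot-x_0)/\rho)$ in $B_\rho(x_0)\subset\Omega$ and $\phi_a>0$ in the rest of $\Omega$.
\end{proposition}

\begin{proof}
Let $\tau>0$ be small, and choose $\rho$ so that $D:=\rho^{-1}(\Omega-x_0)$ contains $B_{\tau^{-2}}$. We shall find $b\in C^\infty(\R^3)$ whose Robin function $\phi_b^D$ in $D$ equals $\tau\Phi$ in $B_1$ and is positive elsewhere. Then $a:=\rho^{-2}b((\cdot-x_0)/\rho)$ has the required properties. Constants in Steps 1 and 2 are independent of $\tau$ and $D$.

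\emph{Step 1. The operators.} Let $X$ be the space of continuous functions on $\R^3$ with $\|b\|:=\sup|b|/U^4<\infty$. Put $\Gamma_x:=|x-\cdot|^{-1}$ and
$$
Ib(x):=\frac1{4\pi}\int b\,\Gamma_x^2,\qquad\Lambda\psi(x):=\frac1{\pi^3}\int\frac{2\psi(x)-\psi(x+z)-\psi(x-z)}{|z|^4}\,dz .
$$
Thus $I=\frac\pi2(-\Delta)^{-1/2}$ and $\Lambda=\frac2\pi(-\Delta)^{1/2}$. If $\psi\in C^{3/2}$ is supported in $\overline{B_2}$, then $\|\Lambda\psi\|\lesssim\|\psi\|_{C^{3/2}}$ and $I\Lambda\psi=\psi$. Also, $\Lambda$ maps $C_c^{s+1}$ into $C^s$. Since $IU^4=\frac\pi4U^2$, the function $b_0:=\frac4\pi U^4+\Lambda(\Phi-U^2)$ is smooth, belongs to $X$, and satisfies $Ib_0=\Phi$.

For small $\|b\|$, the operator $-\Delta+b$ is coercive on $\dot H^1(\R^3)$. Its inverses $R_b$ on $\R^3$ and $R_b^D$ on $D$ are given by Neumann series of operators from $L^{6/5}$ to $L^6$, with bounds independent of $D$. Write $G_0^D(x,\cdot)=\Gamma_x-h_x$ on $\R^3$, so that $h_x=\Gamma_x$ outside $D$. By the resolvent identity, the Robin functions of $\R^3$ and of $D$ are $\phi_b^{\R^3}=Ib-T(b)$ and $\phi_b^D=Ib+N(b)$, where
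\begin{align*}
T(b)(x)&:=\frac1{4\pi}\int b\,\Gamma_x\,R_b(b\,\Gamma_x),\\
N(b)(x)&:=h_x(x)+\frac1{4\pi}\int b\,(h_x^2-2h_x\Gamma_x)-\frac1{4\pi}\int b\,(\Gamma_x-h_x)\,R_b^D\big(b\,(\Gamma_x-h_x)\big).
\end{align*}

By scaling, $\|\nabla\Gamma_x-\nabla\Gamma_{x'}\|_{6/5}=C|x-x'|^{1/2}$. Hence $x\mapsto U^4\Gamma_x$ belongs to $C^{3/2}(\R^3;L^1\cap L^{6/5})$, and $T$ is an analytic map from a neighborhood of $0$ in $X$ to $C^{3/2}(\R^3)$. Since $\|U^4\Gamma_x\|_{6/5}\lesssim U(x)$,
\begin{equation}\label{Tbound}
|T(b)|\lesssim\|b\|^2\,U^2 .
\end{equation}
For $x\in B_4$, the function $h_x(y)$ is harmonic in $x$ and $0\le h_x(y)\lesssim\tau^2$ for all $y$. For $y\in B_4$ it is harmonic in $y$ as well. So $x\mapsto h_x\in L^\infty(\R^3)$ and $x\mapsto h_x(x)$ are $\cO(\tau^2)$ in $C^2(\overline{B_3})$. Therefore, for small $b,b'\in X$,
\begin{equation}\label{Nbound}
\|N(0)\|_{C^{3/2}(\overline{B_3})}\lesssim\tau^2,\qquad\|N(b)-N(b')\|_{C^{3/2}(\overline{B_3})}\lesssim\big(\tau^2+\|b\|+\|b'\|\big)\|b-b'\| .
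\end{equation}

\emph{Step 2. The fixed point.} By \eqref{Nbound}, for small $\tau$ the map $b\mapsto\tau b_0-\Lambda(\chi N(b))$ is a contraction of the ball $\{\|b-\tau b_0\|\le\tau\}$. Its fixed point $b$ satisfies $Ib=\tau\Phi-\chi N(b)$. Hence $\phi_b^D=\tau\Phi$ in $B_1$. In $D\setminus B_1$ we have $\Phi\gtrsim U^2$. There, domain monotonicity, \eqref{Tbound} and \eqref{Nbound} give
$$
\phi_b^D\ge\phi_b^{\R^3}=\tau\Phi-\chi N(b)-T(b)\ge\tau\Phi-C\tau^2U^2>0 .
$$

\emph{Step 3. Smoothness.} We show by induction that $b\in C^s_{\rm loc}(\R^3)$ for $s=\frac14,\frac34,\frac54,\dots$. The first case holds because $\chi N(b)\in C_c^{3/2}$. Suppose that $b\in C^s_{\rm loc}$, and put $\tilde b:=\chi(\cdot/4)\,b$. In $B_3$,
\begin{equation}\label{Nsplit}
N(b)=\big(\phi_b^D-\phi_{\tilde b}^{\R^3}\big)+I(\tilde b-b)-T(\tilde b).
\end{equation}
The first term is the restriction to the diagonal of $G_{\tilde b}^{\R^3}-G_b^D$. This difference is annihilated by $-\Delta_x-\Delta_y+b(x)+b(y)$ in $B_4\times B_4$, so it is $C^{s+2}_{\rm loc}$ by Schauder theory. The second term is smooth in $B_3$, since $\tilde b=b$ in $B_4$.

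For the third term, the map $x'\mapsto\tilde b(\cdot+x')$ is $C^s$ from $B_1$ to $X$. As $T$ is analytic and commutes with translations, $x'\mapsto T(\tilde b)(\cdot+x')$ is $C^s$ near $0$ with values in $C^{3/2}(\R^3)$. Let $\delta_h^m$ denote the $m$-th difference with step $h$. For an integer $m>s$ and small $h$, we obtain
$$
\|\delta_h^{m+2}T(\tilde b)\|_\infty\lesssim|h|^{3/2}\,\|\delta_h^mT(\tilde b)\|_{C^{3/2}}\lesssim|h|^{s+3/2}.
$$
By the characterization of H\"older spaces through differences, $T(\tilde b)\in C^{s+3/2}$. Thus \eqref{Nsplit} gives $\chi N(b)\in C_c^{s+3/2}$, and the fixed point equation gives $b\in C^{s+1/2}_{\rm loc}$.
\end{proof}

We now choose $\Phi$. Let $\Phi_0$ be smooth, equal to $\exp(-|x|^{-2})$ in $B_1$, equal to $U^2$ outside $B_2$, and positive in between. With $\omega_k:=\exp(-k^2)$ and $y_k:=(4^{-k},0,0)$, put
$$
\Phi(x):=\Phi_0(x)+\sum_{k\ge1}\chi\big(4^{k+1}(x-y_k)\big)\Big(\omega_k^2+\omega_k|x-y_k|^2-\Phi_0(x)\Big).
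$$
The terms have disjoint supports and the series converges in every $C^m$. So Proposition \ref{propprescribe} applies. It gives a critical $a\in C^\infty(\overline\Omega)$ with $\cN_a=\{x_0\}$, points $\xi_k\to x_0$, radii $r_k=\rho\,4^{-k-1}$ and constants $c_1,c_2>0$ such that
\begin{equation}\label{well}
\phi_a(x)=c_1\omega_k^2+c_2\,\omega_k|x-\xi_k|^2\qquad\text{in }B_{r_k}(\xi_k).
\end{equation}
We fix this $a$. Note that $r_k=\omega_k^{o(1)}$.

\subsection{A solution in each well}

\begin{proposition}\label{propwell}
Let $s>2$, and let $\eps\to0$ and $k=k(\eps)\to\infty$ in such a way that $\eps=\omega_k^{s+o(1)}$. Then, for small $\eps$, there are solutions of \eqref{eq} that satisfy \eqref{sobmin} and whose maximum points lie in $B_{r_k}(\xi_k)$.
\end{proposition}

\begin{proof}
We minimize $\cS_\eps$ over the weakly closed set
$$
\mathcal M:=\Big\{u\in H^1_0(\Omega):\ \|u\|_p=1,\ \int_{B_{r_k/2}(\xi_k)}|u|^p\ge\frac12\Big\}.
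$$

\emph{Step 1. An upper bound.} Let $s_0:=\max\{s/2,s-2\}<s-1$. We apply Lemma \ref{lemtest} at the point $\xi_k$ with
$$
\lambda=\max\{\eps^{-1/2},\omega_k^2/\eps\}=\omega_k^{-s_0+o(1)} .
$$
For this choice $\delta\lesssim\eps$. Since $\lambda r_k\to\infty$, the normalized test function belongs to $\mathcal M$. Hence there is a minimizer $u\ge0$, and
\begin{equation}\label{wellupper}
\log\frac{\cS_\eps[u]}S\le(s_0+o(1))\,\frac{\eps k^2}6 .
\end{equation}

\emph{Step 2. The scale of concentration.} Let $f$, $\xi$ and $\ell$ be as in Lemma \ref{lemconc}. The constraint implies $\xi\to x_0$. By \eqref{dual} and \eqref{wellupper}, $\cH[f]\lesssim\eps k^2$.

For a lower bound on $\cH[f]$ we may, by \eqref{Hpos}, restrict the integration to $B_{1/\ell}(\xi)\times B_{1/\ell}(\xi)$. On this set $H_a(y,z)\gtrsim|y-z|$ and, by \eqref{H1}, $H_a\ge\phi_a(\xi)-C/\ell$. Moreover, $\ell^{-5/2}f(\xi+\cdot/\ell)\to c_0U^5$ in $L^1(B_1)$. It follows that $\cH[f]\gtrsim\ell^{-2}$ and $\cH[f]\gtrsim\ell^{-1}(\phi_a(\xi)-C/\ell)$. Therefore
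\begin{equation}\label{scale}
\ell^{-2}+\phi_a(\xi)\,\ell^{-1}\lesssim\eps k^2=\omega_k^{s+o(1)} .
\end{equation}
In particular, $\ell r_k\to\infty$.

\emph{Step 3. The constraint is not active.} Suppose that $\int_{B_{r_k/2}(\xi_k)}u^p=\frac12$. The ball $B_{r_k/4}(\xi)$ carries almost all of $\int u^p$, so it meets both $B_{r_k/2}(\xi_k)$ and its complement. Thus $r_k/4\le|\xi-\xi_k|\le3r_k/4$. By \eqref{well}, $\phi_a(\xi)\ge\omega_k^{1+o(1)}$, and then \eqref{scale} gives $\ell^{-1}\le\omega_k^{s-1+o(1)}$.

Fix $s_1\in(s_0,s-1)$ and put $r:=\omega_k^{s_1}$. Then $r\ell\to\infty$, so $m:=\int_{B_r(\xi)}u^p\to1$. By \eqref{kappa}, H\"older's inequality and the bound $t^\kappa\le t+1-\kappa$ for $t\ge0$,
$$
\int f^{6/5}\le m^\kappa|B_r|^{1-\kappa}+(1-m)^\kappa|\Omega|^{1-\kappa}\le m|B_r|^{1-\kappa}+1-m+\cO(\eps)=1-(s_1+o(1))\,\frac{\eps k^2}{10}.
$$
Now \eqref{dual} gives
$$
\log\frac{\cS_\eps[u]}S\ge-\frac53\log\int f^{6/5}\ge(s_1+o(1))\,\frac{\eps k^2}6,
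$$
which contradicts \eqref{wellupper}.

\emph{Step 4. Conclusion.} By Step 3, $u$ is a local minimizer of $\cS_\eps$ in $H^1_0(\Omega)$. By the Euler--Lagrange equation and the strong maximum principle, a multiple of $u$ solves \eqref{eq}. It satisfies \eqref{sobmin} by Lemma \ref{lemconc}. Let $x$ and $\lambda$ now be the parameters attached to this solution in Section \ref{secfirst}. We have $v\lesssim U$ and $\lambda r_k\gtrsim\eps^{-1/2}r_k\to\infty$. So $B_{r_k/2}(x)$ carries almost all of $\int u^p$ and must meet $B_{r_k/2}(\xi_k)$. Hence $x\in B_{r_k}(\xi_k)$.
\end{proof}

\subsection{The blow-up rates}
Consider the solutions of Proposition \ref{propwell}. By \eqref{well} and \eqref{P1},
$$
\phi_a(x)=c_1\omega_k^2+\frac{|\nabla\phi_a(x)|^2}{4c_2\,\omega_k}=c_1\omega_k^2+o(\lambda^{-1}),
$$
because $\lambda\omega_k\gtrsim\eps^{-1/2}\omega_k\to\infty$. Put $\gamma:=\frac{32}\pi c_1\omega_k^2\eps^{-1/2}$. Then \eqref{key} becomes $(1+o(1))\,\eps\lambda^2=A+\gamma\,\eps^{1/2}\lambda$. Solving this and using \eqref{height}, we obtain
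\begin{equation}\label{final}
\eps^{1/2}\,\|u_\eps\|_\infty^2=(1+o(1))\,\frac{\gamma+\sqrt{\gamma^2+4A}}2 .
\end{equation}

For part (a) with $A<L<\infty$, define $\eps=\eps_k$ by $\gamma=(L-A)/\sqrt L$, which corresponds to $s=4$. For $L=A$ take $\eps_k=\omega_k^3$, so that $\gamma\to0$. For $L=\infty$ take $\eps_k=\omega_k^5$, so that $\gamma\to\infty$. In each case \eqref{final} gives $\eps\|u_\eps\|_\infty^4\to L$.

For part (b), define $s>4$ by $\beta=\frac12-\frac1s$, and let $k(\eps)$ be the integer part of $(s^{-1}\log(1/\eps))^{1/2}$. Then $\eps=\omega_k^{s+o(1)}$ and $\gamma=\eps^{2/s-1/2+o(1)}\to\infty$. By \eqref{final}, $\|u_\eps\|_\infty^2=\eps^{2/s-1+o(1)}=\eps^{-2\beta+o(1)}$. This completes the proof of Theorem \ref{thmcounter}. \qed


\appendix

\section{Properties of the function $H_a$}

Here we use only parts (a) and (b) of Assumption \ref{ass}. The resolvent identity $H_a(y,z)-H_0(y,z)=\frac1{4\pi}\int_\Omega G_0(y,\cdot)\,a\,G_a(\cdot,z)$, the maximum principle and the bound $|\nabla_yG_0(y,z)|\lesssim|y-z|^{-2}$ of \cite{Wi} give the standard estimates
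\begin{gather}
0<G_a(y,z)\lesssim|y-z|^{-1},\qquad|\nabla_yG_a(y,z)|\lesssim|y-z|^{-2},\label{Gbounds}\\
|H_a(y,z)-H_0(y,z)|\lesssim1,\qquad0\le H_0(y,z)\le d(z)^{-1},\label{Hbounds}
\end{gather}
for all $y\ne z$ in $\Omega$. The kernels $G_a$ and $H_a$ are symmetric.

\subsection{Expansion near the diagonal}

\begin{lemma}\label{lemH}
The function $H_a$ is locally Lipschitz in $\Omega\times\Omega$, and $\phi_a\in C^2(\Omega)$. Let $t:=|y-x|+|z-x|$, and let $\cE$ be as in Lemma \ref{lempoho}. For small $t$, locally uniformly in $x\in\Omega$,
\begin{align}
H_a(y,z)&=\phi_a(x)+\tfrac12\nabla\phi_a(x)\cdot(y+z-2x)-\tfrac12a(x)|y-z|+\cO(t^2),\label{H1}\\
(\nabla_y+\nabla_z)H_a(y,z)&=\nabla\phi_a(x)+\cO(t),\notag\\
(1+\cE)H_a(y,z)&=\phi_a(x)+\nabla\phi_a(x)\cdot(y+z-2x)-a(x)|y-z|+\cO(t^2).\notag
\end{align}
\end{lemma}

\begin{proof}
As in \cite[Appendix B]{FKK2}, consider $\Psi(y,z):=H_a(y,z)+\frac14(a(y)+a(z))|y-z|$. From $\Delta_yH_a=-a(y)G_a$ we get
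$$
(\Delta_y+\Delta_z)\Psi=(a(y)+a(z))H_a+\frac{\Delta a(y)+\Delta a(z)}4\,|y-z|+\frac{(\nabla a(y)-\nabla a(z))\cdot(y-z)}{2|y-z|}.
$$
The right side is locally bounded, so $\Psi\in C^1$ and $H_a$ is locally Lipschitz. The right side is then $C^{0,\sigma}_{\rm loc}$, so $\Psi\in C^2(\Omega\times\Omega)$. We have $\Psi(x,x)=\phi_a(x)$ and, by symmetry, $\nabla_y\Psi(x,x)=\nabla_z\Psi(x,x)=\frac12\nabla\phi_a(x)$. The expansions follow from Taylor's formula for $\Psi$, together with $(\nabla_y+\nabla_z)|y-z|=0$ and $\cE|y-z|=|y-z|$.
\end{proof}

\subsection{Analyticity of $\phi_a$}

\begin{lemma}\label{lemanalytic}
If $a$ is real analytic near $x_0\in\Omega$, then so is $\phi_a$.
\end{lemma}

\begin{proof}
We use Hadamard's elementary solution \cite{Had}, whose construction we recall. Let $L:=-\Delta_y+a(y)$, $A_0:=1$ and
$$
A_k(x,y):=\frac1{2(2k-1)}\int_0^1t^{k-1}(LA_{k-1})(x,x+t(y-x))\,dt,\qquad k\ge1 .
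$$
Then $2(2k-1)\big(k+(y-x)\cdot\nabla_y\big)A_k=LA_{k-1}$. Let $P_r\subset\mathbb C^3$ be the polydisc of radius $r$ about $x_0$, and choose $r$ so that $a$ is holomorphic and bounded in $P_{2r}$. We apply Cauchy's estimate $k$ times, shrinking the radius by $r/k$ each time. This gives $|A_k|\le(Ck^2)^k/(2k)!\le C_1^k$ on $P_r\times P_r$. Hence
$$
E(x,y):=\sum_{k\ge0}A_k(x,y)\,|x-y|^{2k-1}
$$
converges near $(x_0,x_0)$ and is real analytic there off the diagonal. By the recursion, $LE(x,\cdot)=4\pi\delta_x$.

Let $B$ be a small ball about $x_0$ and let $x\in B$. The function $E(x,\cdot)-G_a(x,\cdot)$ is annihilated by $L$ near $\overline B$, and its value at $x$ is $\phi_a(x)$. Green's formula therefore gives
$$
4\pi\,\phi_a(x)=\int_{\partial B}\big(G_a(x,\cdot)\,\partial_nE(x,\cdot)-E(x,\cdot)\,\partial_nG_a(x,\cdot)\big).
$$
Off the diagonal, $G_a$ solves the elliptic equation $(-\Delta_x-\Delta_y+a(x)+a(y))G_a=0$, whose coefficients are analytic near $(x_0,x_0)$. So $G_a$ is jointly analytic there, and the integral is an analytic function of $x\in B$.
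\end{proof}


\end{document}
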